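\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\title{Hofer approximation in all dimensions without fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alizadeh proved that a $C^{0}$-small Hamiltonian diffeomorphism of $S^{2}\times S^{2}$ supported in $\D^{2}\times\D^{2}$ is Hofer-close to one supported in $S^{2}\times B$, for any prescribed disk $B$. His proof uses pseudo-holomorphic curves and fragmentation. We give a short proof that uses neither: we conjugate by translations and cut off one explicit Hamiltonian. The same proof allows any closed symplectic manifold as the first factor, and bounds the Hofer distance linearly by the $C^{0}$-distance.
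\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic manifold. A smooth function $H$ on $[0,1]\times X$ determines vector fields $X_{H_t}$ by $X_{H_t}\lrcorner\,\omega=-dH_t$, and hence a flow $\phi_H^{t}$. The time-one maps of these flows form the group $\Ham(X)$ of Hamiltonian diffeomorphisms. This group carries two very different distances. One is the $C^{0}$-distance $d_{C^0}$ of a Riemannian metric, which measures how far points are moved. The other is the bi-invariant distance $d_H$ of Hofer \cite{Ho90}, which measures the oscillation of the generating Hamiltonian, see Definition \ref{def:hofer}. It was shown to be non-degenerate in general by Lalonde and McDuff \cite{LM95}.

\subsection{Main theorem}

A $C^{0}$-small Hamiltonian diffeomorphism can have large Hofer norm. In their proof of the simplicity conjecture, Cristofaro-Gardiner, Humili\`ere and Seyfaddini \cite[Lemma 4.6]{CHS24} showed that a $C^{0}$-small element of $\Ham(S^{2})$ supported in a hemisphere is nevertheless Hofer-close to an element supported in a prescribed disk. Their argument depends on the two-dimensional extension and fragmentation techniques of Entov, Polterovich and Py \cite{EPP12}, which were refined by Seyfaddini \cite{Se13} and Serraille \cite{Ser24}.

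Alizadeh \cite{Al} obtained a four-dimensional version, and used it to study the $C^{0}$-continuity of the Lagrangian spectral estimators of Polterovich and Shelukhin \cite{PS23}. We keep his notation. The sphere of area $b$ is $S^{2}(b)$, its upper hemisphere is $\D^{2}(\frac b2)$, and $\Ham_Y(X)$ consists of the elements of $\Ham(X)$ whose support is a compact subset of the interior of $Y$.

\begin{theorem}[Main theorem, {\cite[Theorems 1.1 and 5.2]{Al}}]
\label{thm:main}
Put $X=S^{2}(a)\times S^{2}(b)$ and $M=\D^{2}(\frac a2)\times\D^{2}(\frac b2)$, and fix a topological disk $B\subset S^{2}(b)$ and a number $\epsilon>0$. There is $\delta>0$ such that each $g\in\Ham_M(X)$ with $d_{C^0}(g,\id)<\delta$ satisfies
\[
d_H(g,\psi)<\epsilon\quad\text{for some }\psi\in\Ham_{S^{2}(a)\times B}(X).
\]
\end{theorem}

The proof in \cite{Al}, which is the only one known to us, begins with an extension lemma. That lemma rests on a relative form of Gromov's pseudo-holomorphic recognition theorem for $S^{2}\times S^{2}$, and on the determination of $\pi_0\mathrm{Symp}(S^{2}(a)\times S^{2}(b))$ by Gromov, Abreu and McDuff \cite{Gr85,AM00}. The map $g$ is then fragmented along thin strips, and the fragments are carried into $S^{2}(a)\times B$ with small energy as in \cite{CHS24}.

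Our proof needs none of these steps. Its ingredients are the chain rule, uniqueness for ordinary differential equations, and the bi-invariance of $d_H$. It also gives more: $S^{2}(a)$ can be replaced by any closed symplectic manifold $W$, the map $g$ need only be supported in $W\times\D^{2}(\frac b2)$, and $d_H(g,\psi)\le C\,d_{C^0}(g,\id)$, see Theorem \ref{thm:general}.

\subsection{Outline of the proof}

Remove the south pole from $S^{2}(b)$ and regard what is left as a round disk $\Omega\subset\R^{2}$. Conjugating $g$ by translations of the plane gives a path $g_t$ which slides the support of $g$ out of $W\times\Omega$. If $F$ is the linear function generating the translations, this path is generated by $F-F\circ g_t^{-1}$. This Hamiltonian is uniformly small because $g$ is $C^{0}$-small, and it stays small when we cut it off near $\partial\Omega$. The cut-off flow undoes $g$ everywhere except over a thin collar of $\partial\Omega$, and on the sphere this collar is a small neighborhood of the south pole. Finally we conjugate by a rotation that takes the south pole into $B$. By the same formula, this too costs little.

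The tools are classical. The formula for the Hamiltonian of $g_t$ is a case of the usual product formula, see \cite[Chapter 1]{Po01}. Deforming a map by conjugation and then cutting off the Hamiltonian is familiar when the conjugation is by dilations, as in Alexander's trick and the extension principle of Ekeland and Hofer \cite{EH89}. Seyfaddini \cite[Lemma 3.2]{Se13} used dilations to join a $C^{0}$-small map of a ball to the identity through $C^{0}$-small maps. An earlier linear bound of the Hofer norm by the $C^{0}$-distance is Hofer's $C^{0}$-energy estimate in $\R^{2n}$ \cite{Ho93}, which is close in spirit to Lemma \ref{lem:slide}. Our contribution is the observation that a single cut-off of the path of translates produces $\psi$ directly.

\section{Conjugation by a Hamiltonian flow}

\begin{definition}[Hofer distance]
\label{def:hofer}
For a compactly supported Hamiltonian $H$ and for $\phi,\psi\in\Ham(X)$, set
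\[
\norm{H}=\int_0^1(\max H_t-\min H_t)\,dt,\qquad
d_H(\phi,\psi)=\inf\{\norm{G}:\phi_G^{1}=\phi\psi^{-1}\}.
\]
\end{definition}

We use only the elementary fact that $d_H$ is a bi-invariant pseudo-distance \cite{Po01}.

\begin{lemma}[Conjugation lemma]
\label{lem:conj}
Let $g$ be a symplectomorphism of a symplectic manifold $N$, and let $F:N\to\R$ be a smooth function with complete Hamiltonian flow $f_t$. Put
\[
g_t=f_t\,g\,f_t^{-1},\qquad K_t=F-F\circ g_t^{-1}.
\]
Then $\frac{d}{dt}g_t=X_{K_t}\circ g_t$ and $\sup|K_t|=\sup|F\circ g-F|$. In particular, if $N$ is closed and $g\in\Ham(N)$, then
\begin{equation}
\label{eq:conj}
d_H(f_1gf_1^{-1},g)\le 2\max|F\circ g-F|.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $g_tf_t=f_tg$ in $t$ gives
\[
\tfrac{d}{dt}g_t=\big(X_F-(g_t)_*X_F\big)\circ g_t .
\]
Since $g_t$ is symplectic, $(g_t)_*X_F=X_{F\circ g_t^{-1}}$, which proves the first claim. The second follows from $K_t\circ f_t\circ g=F\circ f_t\circ g-F\circ f_t=F\circ g-F$. Finally, the first claim says that $\phi_K^{t}=g_tg^{-1}$, and this gives \eqref{eq:conj}.
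\end{proof}

\section{Sliding in the plane}

From now on $W$ is a closed symplectic manifold, possibly a point. The plane has coordinates $(u,v)$ and area form $du\wedge dv$. We write $\Omega_r\subset\R^{2}$ for the open disk of radius $r$ about the origin, and $\pr:W\times\R^{2}\to\R^{2}$ for the projection.

\begin{lemma}[Sliding lemma]
\label{lem:slide}
Let $0<r<R$, and let $g$ be a symplectomorphism of $W\times\R^{2}$ with compact support in $W\times\Omega_R$. Suppose that
\[
\rho:=\max_x|\pr(g(x))-\pr(x)|<R-r.
\]
Then there is a Hamiltonian $H$, compactly supported in $W\times\Omega_R$, such that $\norm{H}\le 4R\rho$ and $\phi_H^{1}\circ g$ is the identity on $W\times\Omega_r$.
\end{lemma}

\begin{proof}
Take $F=-2Rv$, whose flow $f_t$ translates the plane by $(2Rt,0)$, and let $g_t$ and $K_t$ be as in Lemma \ref{lem:conj}. Then:
\begin{enumerate}
\item[(i)] $|\pr(g_t(x))-\pr(x)|\le\rho$ for all $x$ and $t$, because translations are isometries;
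\item[(ii)] $g_1$ is the identity on $W\times\Omega_R$, because it is supported in the disjoint set $f_1(W\times\Omega_R)$;
\item[(iii)] $|K_t|\le\sup|F\circ g-F|\le 2R\rho$.
\end{enumerate}
Since $r+\rho<R$, there is a smooth function $\chi:\R^{2}\to[0,1]$ that is compactly supported in $\Omega_R$ and equals $1$ on $\Omega_{r+\rho}$. Define
\[
H_t=(\chi\circ\pr)\,K_t .
\]
By (iii), $\norm{H}\le 4R\rho$.

Let $x\in W\times\Omega_r$. By Lemma \ref{lem:conj}, the path $t\mapsto g_t(x)$ is an integral curve of $X_{K_t}$ starting at $g(x)$. By (i), it stays in the open set $W\times\Omega_{r+\rho}$, where $H_t=K_t$. It is therefore an integral curve of $X_{H_t}$ as well, so $\phi_H^{t}(g(x))=g_t(x)$. For $t=1$, (ii) gives $\phi_H^{1}(g(x))=x$.
\end{proof}

\section{Hofer approximation with prescribed support}

We realize $S^{2}(b)$ as the unit sphere in $\R^{3}$, with the round metric and with $\frac{b}{4\pi}$ times the standard area form. We give $W\times S^{2}(b)$ a product metric. Any two Riemannian metrics on a closed manifold are bi-Lipschitz equivalent, so this choice does not affect Theorem \ref{thm:main}.

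\begin{theorem}
\label{thm:general}
Let $X=W\times S^{2}(b)$, and let $B\subset S^{2}(b)$ have non-empty interior. There are constants $C=C(b)>0$ and $\delta_0=\delta_0(b,B)>0$ with the following property. For every $g\in\Ham_{W\times\D^{2}(\frac b2)}(X)$ with $d_{C^0}(g,\id)<\delta_0$, there is $\psi\in\Ham_{W\times B}(X)$ such that
\[
d_H(g,\psi)\le C\,d_{C^0}(g,\id).
\]
\end{theorem}

\begin{proof}
Let $p$ be the south pole and define $R$ by $\pi R^{2}=b$. Lambert's equal-area projection
\[
(x_1,x_2,x_3)\longmapsto \frac{R\,(x_1,x_2)}{\sqrt{2(1+x_3)}}
\]
identifies $S^{2}(b)\setminus\{p\}$ symplectically with $\Omega_R$. Let $L$ be a Lipschitz constant for it on the closed upper hemisphere.

Choose a rotation $f$ of the sphere that takes $p$ to an interior point of $B$. It is the time-one map of a linear function $F$. As the angle of rotation is at most $\pi$, we can take $F$ to be $\frac b4$-Lipschitz. We also write $f$ for $\id_W\times f$, and $F$ for its pull-back to $X$. The closed caps $Q_r=S^{2}(b)\setminus\Omega_r$ shrink to $p$ as $r\to R$. Fix $r<R$ such that $f(Q_r)$ lies in the interior of $B$, and set
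\[
\delta_0=\frac{R-r}{L},\qquad C=4RL+\frac b2 .
\]

Now let $g$ be as in the statement and put $d=d_{C^0}(g,\id)$. The map $g$ preserves $W\times\D^{2}(\frac b2)$ and is the identity outside it. So we may regard $g$ as a symplectomorphism of $W\times\R^{2}$ with compact support in $W\times\Omega_R$, and then $\rho\le Ld<R-r$. Let $H$ be given by Lemma \ref{lem:slide}, and extend it by zero from $W\times\Omega_R$ to $X$. The Hamiltonian diffeomorphism $\phi_H^{1}g$ of $X$ is supported in $W\times Q_r$. Hence
\[
\psi:=f\,\phi_H^{1}\,g\,f^{-1}
\]
is supported in $W\times f(Q_r)$, and belongs to $\Ham_{W\times B}(X)$. By bi-invariance and \eqref{eq:conj},
\begin{align*}
d_H(\psi,g)&\le d_H(\psi,fgf^{-1})+d_H(fgf^{-1},g)\\
&\le\norm{H}+2\max|F\circ g-F|\;\le\;4RLd+\tfrac b2\,d\;=\;Cd. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A topological disk has non-empty interior, and $M\subset S^{2}(a)\times\D^{2}(\frac b2)$. Apply Theorem \ref{thm:general} with $W=S^{2}(a)$, and take $\delta=\min\{\delta_0,\epsilon/C\}$.
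\end{proof}

The remarks below are not needed for the proofs above.

\begin{remark}
When $W$ is a point, Theorem \ref{thm:general} recovers \cite[Lemma 4.6]{CHS24}. When $W=S^{2}(a)$, it proves the version of Theorem \ref{thm:main} for $M=S^{2}\times\D^{2}$, which was expected in \cite[Remark 5.3]{Al}. We do not treat the other case mentioned there, $M=S^{2}\times S^{2}$.
\end{remark}

\begin{remark}
\label{rem:first}
Suppose that $g$ is supported in $Z\times\D^{2}(\frac b2)$ with $Z\subset W$ compact. Then $K_t$ and $H_t$ vanish outside $Z\times\R^{2}$, so $\psi$ is supported in $Z\times B$. Thus in Theorem \ref{thm:main} we even have $\psi\in\Ham_{\D^{2}(\frac a2)\times B}(X)$.
\end{remark}

\begin{remark}
One might define $\Ham_Y(X)$ more strictly, by requiring a generating Hamiltonian with compact support in the interior of $Y$. Theorem \ref{thm:main} then holds with the same $\psi$, provided we take $r>R/\sqrt2$. The reason is again elementary.

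Identify the interior of $\D^{2}(\frac a2)$ with a round disk $V\subset\R^{2}$ about the origin. By the stricter hypothesis and Remark \ref{rem:first}, the map $\psi_0=\phi_H^{1}g$ is generated by a Hamiltonian with compact support in $V\times\Omega_R\subset\R^{4}$. Both $g$ and $H$ are supported over the union of the rightward translates of the hemisphere $\overline{\Omega}_{R/\sqrt2}$. So $\psi_0$ is supported over a compact subset of the half-annulus $(\Omega_R\setminus\Omega_r)\cap\{u>0\}$. This subset lies in the interior of a smooth closed disk $\Delta\subset\Omega_R\cap f^{-1}(\mathrm{int}\,B)$. After an area-preserving change of coordinates in $\R^{2}$, we may assume that $\Delta$ is round and centered at the origin.

The maps $\psi_0^{s}(x)=s\,\psi_0(x/s)$, $0<s\le1$, are then compactly supported in the polydisk $P=V\times\mathrm{int}\,\Delta$. For small $s_0$, the rescaled Hamiltonian generating $\psi_0^{s_0}$ is compactly supported in $P$. Since $H^{1}_c(P;\R)=0$, the symplectic isotopy $(\psi_0^{s})_{s_0\le s\le1}$ is also generated by a Hamiltonian compactly supported in $P$. Hence so is $\psi_0$, and conjugating by $f$ gives the claim.
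\end{remark}

\end{document}
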